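\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\lmin}{\lambda_{\min}}
\newcommand{\lmax}{\lambda_{\max}}

\begin{document}

\title[The Sobolev range for Hall-MHD]{The exact Sobolev range of local well-posedness for the Hall-MHD system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the viscous resistive Hall-magneto-hydrodynamics system is locally well-posed in $H^s(\R^3)\times H^r(\R^3)$ if and only if $r\geq\frac32$ and $|s-r|\leq1$. The data may be large, the viscosity and the resistivity are arbitrary, and uniqueness is unconditional. Outside this range smooth solutions exhibit norm inflation, except when $r=0$ and $s\in\{0\}\cup[\frac12,1]$. For those exponents norm inflation is impossible, but uniqueness fails.

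\bigskip

CLASSIFICATION CODE: 76D03, 35Q35, 76W05.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the incompressible Hall-magneto-hydrodynamics (Hall-MHD) system
\begin{equation}\label{HMHD}
\begin{split}
u_t+u\cdot\nabla u-b\cdot\nabla b+\nabla p-\nu\Delta u&=0,\\
b_t+u\cdot\nabla b-b\cdot\nabla u+\eta\nabla\times((\nabla\times b)\times b)-\mu\Delta b&=0,\\
\nabla\cdot u=\nabla\cdot b&=0,
\end{split}
\end{equation}
for $x\in\R^n$ and $t\geq0$, with divergence free initial data $(u_0,b_0)$. The unknowns are the velocity $u$, the magnetic field $b$ and the pressure $p$. The viscosity $\nu$, the resistivity $\mu$ and the Hall coefficient $\eta$ are arbitrary positive constants. We take $n=3$, except that the existence theory also allows $n=2$, meaning $\R^3$-valued fields independent of $x_3$. The Hall term, the one carrying $\eta$, records the drift of the electrons relative to the ions and is used to model fast magnetic reconnection.

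System \eqref{HMHD} has no scaling symmetry, but two of its parts do. The Navier-Stokes equation is invariant under $u\mapsto\lambda u(\lambda^2t,\lambda x)$, and the equation $b_t+\eta\nabla\times((\nabla\times b)\times b)=\mu\Delta b$ is invariant under $b\mapsto b(\lambda^2t,\lambda x)$. For data in $H^s\times H^r$ this suggests the thresholds $s=\frac n2-1$ and $r=\frac n2$. It does not say what happens at the thresholds, how far apart $s$ and $r$ may be, or whether well-posedness really fails below them.

Local well-posedness in $\R^3$ was proved for $s=r>\frac52$ by Chae, Degond and Liu \cite{CDL}, and for $s=r>\frac32$ by Dai \cite{D1}. Our starting point is the later theorem of Dai \cite{D2}, which treats $r=s+1-\varepsilon>\frac n2$ with $\varepsilon>0$ small. Danchin and Tan \cite{DT1,DT2} then studied critical spaces and obtained, for $\nu=\mu$, global solutions for small data of regularity $(\frac12,\frac32)$; see also Tan \cite{Tan}. Zhang \cite{Zh} reached large data with $r=\frac32$ and $\frac12<s<\frac52$, and with $s=\frac12$ when $\nu=\mu$. In the opposite direction, Luo \cite{L1,L2} proved norm inflation for the Navier-Stokes equation in $H^s$ for $0<s<\frac12$ and in $\dot H^s$ for $-\frac32<s<0$. Recently Zhu \cite{Zhu} proved norm inflation for \eqref{HMHD} on the segment $s=r-1$, $1<r<\frac32$. Non-unique weak solutions of Hall-MHD and electron MHD were constructed in \cite{D3,D4,PW}.

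We decide the question for every pair of real exponents. A \emph{solution} on $[0,T]$ is a divergence free pair in $C([0,T];H^s\times H^r)$, locally square integrable on $[0,T]\times\R^n$, that satisfies \eqref{HMHD} in the sense of distributions. The Hall term is read as $\nabla\times\nabla\cdot(b\otimes b)$, and the first equation is tested against divergence free fields. The system is \emph{locally well-posed} in $H^s\times H^r$ if every datum has a neighborhood $\mathcal O$ and a time $T>0$ with the following properties: each datum in $\mathcal O$ has a solution on $[0,T]$, this is the only solution on any $[0,T']\subset[0,T]$, and it depends continuously on the datum in $C([0,T];H^s\times H^r)$.

\begin{Theorem}\label{thm}
Let $s,r\in\R$. System \eqref{HMHD} is locally well-posed in $H^s(\R^3)\times H^r(\R^3)$ if and only if $(s,r)$ belongs to
\[\mathcal W=\{(s,r):\ r\geq\tfrac32,\ |s-r|\leq1\}.\]
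\end{Theorem}

This follows from the next two theorems. We call a solution \emph{smooth} if it is continuous in time with values in $H^\infty=\bigcap_kH^k$.

\begin{Theorem}\label{thm-well}
Let $n\in\{2,3\}$, $r\geq\frac n2$ and $|s-r|\leq1$. Every datum in $H^s\times H^r$ has a neighborhood $\mathcal O$ and a time $T>0$ such that each datum in $\mathcal O$ has a solution
\[(u,b)\in C([0,T];H^s\times H^r)\cap L^2(0,T;H^{s+1}\times H^{r+1}),\]
which depends continuously on the datum in $C([0,T];H^s\times H^r)$. Moreover:
\begin{itemize}
\item[(a)] It is unique among solutions in $C_t(H^{\frac n2-1}\times H^{\frac n2})$ with $u\in L^2_tH^{\frac12}$. The last condition is automatic for $n=3$.
\item[(b)] If $r>\frac n2$, then $T$ depends only on a bound for the norm of the datum.
\item[(c)] Data in $\mathcal O\cap H^\infty$ give smooth solutions on $[0,T]$, and small data give global solutions.
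\end{itemize}
\end{Theorem}

We say that \emph{norm inflation} occurs at $(s,r)$ if for every $\varepsilon>0$ there is a smooth solution on an interval $[0,t_*]$ with
\[t_*<\varepsilon,\qquad\|(u,b)(0)\|_{H^s\times H^r}<\varepsilon,\qquad\|(u,b)(t_*)\|_{H^s\times H^r}>\varepsilon^{-1}.\]
This excludes continuity at the origin of any flow map that agrees with smooth solutions.

\begin{Theorem}\label{thm-ill}
Let $n=3$ and $\mathcal E=(\{0\}\cup[\frac12,1])\times\{0\}$.
\begin{itemize}
\item[(a)] Norm inflation occurs at $(s,r)$ if and only if $(s,r)\notin\mathcal W\cup\mathcal E$.
\item[(b)] For every $T>0$ there is a nonzero solution in $C([0,T];H^1\times L^2)$ with zero initial data. Thus uniqueness fails whenever $s\leq1$ and $r\leq0$, and in particular on $\mathcal E$.
\end{itemize}
\end{Theorem}

Theorem \ref{thm-well} removes the $\varepsilon$ from \cite{D2} and adds the corners $(\frac12,\frac32)$ and $(\frac52,\frac32)$ to the range of \cite{Zh} for all $\nu,\mu$. The main new point is that nothing further can be added. On $\mathcal E$, and only there, the ill-posedness rests on the uniqueness requirement in the definition. The solutions in Theorem \ref{thm-ill}(b) violate the energy inequality, and we say nothing about uniqueness among solutions that satisfy it.

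The difficulty in Theorem \ref{thm-well} is that $b\cdot\nabla b$ and $b\cdot\nabla u$ do not cancel when $s\neq r$, while $b$ is unbounded when $r=\frac n2$. We restore the cancellation with an energy that involves both the electron velocity and the magneto-vorticity. These fields were exploited in \cite{DT1,DT2}, and energy functionals built on them appear in \cite{Tan}; we claim no priority for the small data statement. The origins of the other ingredients are indicated where they are used.

\section{Preliminaries}

\subsection{Notation}
We write $A\lesssim B$ for $A\leq CB$, where $C$ may depend on $\nu,\mu,\eta,s,r$, and $A\sim B$ if also $B\lesssim A$. The $L^p$ norm is $\|\cdot\|_p$, the $L^2$ pairing is $\langle\cdot,\cdot\rangle$, and $\PP$ is the Leray projection. We put $X=(u,b)$ and $I_\kappa f=\int_0^te^{\kappa(t-\tau)\Delta}f(\tau)\,d\tau$. The electron velocity and the magneto-vorticity are
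\[v=u-\eta\nabla\times b,\qquad\Omega=b+\eta\nabla\times u.\]
In terms of them,
\begin{align}
b_t-\mu\Delta b&=b\cdot\nabla v-v\cdot\nabla b,\label{eq-b}\\
\Omega_t-\nu\Delta\Omega&=\nabla\times(u\times\Omega)+(\mu-\nu)\Delta b.\label{eq-Om}
\end{align}
Smooth solutions satisfy the energy identity
\begin{equation}\label{energy}
\tfrac12\tfrac d{dt}\|X\|_2^2+\nu\|\nabla u\|_2^2+\mu\|\nabla b\|_2^2=0.
\end{equation}

\subsection{Littlewood-Paley decomposition}
Let $\lambda_q=2^q$. Fix a smooth radial $\chi$ that equals $1$ for $|\xi|\leq\frac34$ and $0$ for $|\xi|\geq1$. Put $\Delta_{-1}=\chi(D)$ and $\Delta_q=\chi(D/\lambda_{q+1})-\chi(D/\lambda_q)$ for $q\geq0$. We write $f_q=\Delta_qf$ and $f_{\leq q}=\sum_{-1\leq j\leq q}f_j$. Then $\|f\|_{H^s}^2\sim\sum_q\lambda_q^{2s}\|f_q\|_2^2$, and Bernstein's inequality gives $\|f_q\|_\infty\lesssim\lambda_q^{n/2}\|f_q\|_2$ and $\|f_q\|_2\lesssim\lambda_q^{n/2}\|f\|_1$. In $\R^3$ we also use the product law
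\begin{equation}\label{product}
\|fg\|_{H^{s_1+s_2-3/2}}\lesssim\|f\|_{H^{s_1}}\|g\|_{H^{s_2}},\qquad s_1,s_2<\tfrac32,\quad s_1+s_2>0.
\end{equation}
See \cite{BCD} for these facts.

\subsection{Paraproduct and commutator}
Let $\mathcal T$ be the set of triples $(j,k,q)$ of integers $\geq-1$ whose two largest entries differ by at most $2$. By the location of the spectra, $\Delta_q(f_jg_k)=0$ unless $(j,k,q)\in\mathcal T$. For a given triple, $\lmin$ and $\lmax$ are the smallest and the largest of $\lambda_j,\lambda_k,\lambda_q$.

\begin{Lemma}\label{le-para}
Let $f,g\in L^2$ and $\nabla\cdot f=0$. With sums over the pairs $(j,k)$ such that $(j,k,q)\in\mathcal T$,
\begin{align}
\|\Delta_q(f\cdot\nabla g)\|_2&\lesssim\sum\lmin^{n/2}\min(\lambda_k,\lambda_q)\|f_j\|_2\|g_k\|_2,\label{para1}\\
\|\Delta_q(f\cdot\nabla g)-f_{\leq q-4}\cdot\nabla g_q\|_2&\lesssim\sum\lmin^{1+n/2}\|f_j\|_2\|g_k\|_2.\label{para2}
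\end{align}
\end{Lemma}

\begin{proof}
In $\Delta_q(f_j\cdot\nabla g_k)$ the derivative may be placed on $g_k$ or outside the product. H\"older's inequality, with Bernstein's inequality at the lowest of the three frequencies, gives \eqref{para1}. This also bounds the terms of \eqref{para2} with $j\geq q-3$, because then $\min(\lambda_k,\lambda_q)\leq8\lmin$. The terms with $j\leq q-4$ are the commutators $[\Delta_q,f_j\cdot\nabla]g_k$ with $|k-q|\leq2$. The mean value theorem, applied under the kernel of $\Delta_q$, bounds them by $C\lambda_q^{-1}\|\nabla f_j\|_\infty\|\nabla g_k\|_2$.
\end{proof}

\subsection{An auxiliary estimate}
\begin{Lemma}\label{le-sum}
Let $z_q\geq0$ and $0\leq m_j\leq R$, and suppose $m_j\leq\delta$ for $j>N$. Then
\[\sum_{\mathcal T}\Big(\frac{\lmin}{\lmax}\Big)^{1/2}m_jz_kz_q\lesssim\delta\sum_qz_q^2+\delta^{-7}R^8\lambda_N^2\sum_q\lambda_q^{-2}z_q^2.\]
The last term may be omitted if $m_j\leq\delta$ for all $j$.
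\end{Lemma}

\begin{proof}
For fixed $k,q$ and $a>0$ we have $\sum_j(\lmin/\lmax)^a\leq C_a2^{-a|k-q|}$. Indeed, the sum is geometric if $|k-q|\leq2$, and otherwise $j$ is within $2$ of $\max(k,q)$. By Young's convolution inequality the terms with $j>N$ contribute at most $C\delta\sum z_q^2$. For $j\leq N$ we have $(\lmin/\lmax)^{1/4}\leq\lambda_{N-k}^{1/8}\lambda_{N-q}^{1/8}$, so these terms contribute at most $CR\sum\lambda_{N-q}^{1/4}z_q^2$. Now use $x\leq\delta+\delta^{-7}x^8$ with $x=R\lambda_{N-q}^{1/4}$.
\end{proof}

\section{A priori estimate}\label{sec-est}

Let $P_\ell$ be the sharp Fourier cutoff to $|\xi|\leq\ell$. The \emph{truncated system} is obtained by applying $P_\ell\PP$ to the nonlinear terms of \eqref{HMHD} and $P_\ell$ to the data. It is an ordinary differential equation for divergence free $L^2$ fields with spectrum in $|\xi|\leq\ell$. Its solutions satisfy \eqref{energy} and are therefore global.

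A \emph{weight} is a sequence with $w_{-1}=1$ and $w_q\leq w_{q+1}\leq2w_q$; for this device see \cite{KT}. Put
\[y_q=\lambda_q^s\|u_q\|_2+\lambda_q^r\|b_q\|_2,\qquad\|X\|_w^2=\sum_qw_q^2y_q^2,\qquad m_q=\lambda_q^{\frac n2-1}\|u_q\|_2+\lambda_q^{\frac n2}\|b_q\|_2.\]

\begin{Theorem}\label{thm-priori}
Let $r\geq\frac n2$ and $|s-r|\leq1$. There are $\delta_0>0$ and $C_0\geq1$, independent of $\ell$ and $w$, with the following property. Let $R\geq1$ and $N\geq0$, and let $X$ solve the truncated system on $[0,T]$ with
\begin{equation}\label{control}
m_j(t)\leq R\ \text{ for all }j,\qquad m_j(t)\leq\delta_0\ \text{ for }j>N.
\end{equation}
Then
\begin{equation}\label{priori}
\sup_{[0,T]}\|X\|_w^2+\int_0^T\sum_q\lambda_q^2w_q^2y_q^2\,dt\leq C_0e^{C_0R^8\lambda_N^2T}\|X(0)\|_w^2.
\end{equation}
If $m_j(t)\leq\delta_0$ for all $j$, then $\sup_{[0,T]}\|X\|_w^2\leq C_0\|X(0)\|_w^2$.
\end{Theorem}

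The proof uses two lemmas. The first treats a single dyadic block and contains all the cancellations.

\begin{Lemma}\label{le-block}
Let $s,r\in\R$ with $|s-r|\leq1$, and let $\lambda=\lambda_q$. Let $U,B$ be divergence free with spectrum in that of $\Delta_q$, and put
\[V=U-\eta\nabla\times B,\qquad O=B+\eta\nabla\times U,\qquad y=\lambda^s\|U\|_2+\lambda^r\|B\|_2.\]
Suppose that
\[U_t-\nu\Delta U=P(\beta\cdot\nabla B+F),\qquad B_t-\mu\Delta B=P(\beta\cdot\nabla V+G),\]
where $\beta$ is bounded, Lipschitz and divergence free, and $P\in\{\PP,P_\ell\PP\}$ fixes $U$ and $B$. Let $\sigma=\min(s,r)$ and
\[e=K\lambda^{2\sigma}\|(U,B)\|_2^2+\lambda^{2r-2}\|(B,V)\|_2^2+\lambda^{2s-2}\|(U,O)\|_2^2,\]
with $K$ large depending on $\nu,\mu$. Then $e\sim y^2$ and, for some $c>0$,
\[\frac{de}{dt}+c\lambda^2y^2\leq C\Big(\mathbf 1_{q=-1}\,y^2+\lambda\|\nabla\beta\|_\infty y^2+y\big(\lambda^s\|F\|_2+\lambda^r\|G\|_2\big)\Big).\]
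\end{Lemma}

\begin{proof}
The assumption $|s-r|\leq1$ gives $\lambda^{r-1},\lambda^{s-1}\leq2\lambda^\sigma$. Hence $e\lesssim y^2$. Conversely, for $q\geq0$ we have $\lambda\|B\|_2\lesssim\|U\|_2+\|V\|_2$ and $\lambda\|U\|_2\lesssim\|B\|_2+\|O\|_2$, so $y^2\lesssim e$. For $q=-1$ this is trivial.

The form $e$ is given by a self-adjoint Fourier multiplier that commutes with $P$, so $P$ drops out of $de/dt$. We compute the three contributions to $\frac12de/dt$ separately.

The diffusion contributes $\mu\Delta V+(\nu-\mu)\Delta U$ to $V_t$ and $\nu\Delta O+(\mu-\nu)\Delta B$ to $O_t$. The resulting cross terms are at most
\[\tfrac\mu2\lambda^{2r-2}\|\nabla V\|_2^2+\tfrac\nu2\lambda^{2s-2}\|\nabla O\|_2^2+C\lambda^{2\sigma}\|\nabla(U,B)\|_2^2.\]
For large $K$ the total contribution of the diffusion is therefore nonpositive, and it is at most $-c\lambda^2e$ when $q\geq0$.

Next let $L=\beta\cdot\nabla$, which is skew-adjoint, and $Mf=\nabla\times Lf-L\nabla\times f$. Then
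\[\|Mf\|_2\lesssim\|\nabla\beta\|_\infty\|\nabla f\|_2,\qquad2\langle Lf,\nabla\times f\rangle=\langle Mf,f\rangle.\]
The terms with $\beta$ contribute $LB$, $LV$, $LB-\eta\nabla\times LV$ and $LU+\eta MB$ to $U_t$, $B_t$, $V_t$ and $O_t$ respectively. For the three parts of $e$ we obtain
\begin{align*}
\langle U,LB\rangle+\langle B,LV\rangle&=\tfrac\eta2\langle MB,B\rangle,\\
\langle B,LV\rangle+\langle V,LB-\eta\nabla\times LV\rangle&=-\tfrac\eta2\langle MV,V\rangle,\\
\langle U,LB\rangle+\langle O,LU+\eta MB\rangle&=\tfrac\eta2\langle MU,U\rangle+\eta\langle MB,O\rangle.
\end{align*}
Only $\nabla\beta$ remains. After multiplication by $K\lambda^{2\sigma}$, $\lambda^{2r-2}$ and $\lambda^{2s-2}$ respectively, each line is at most $C\lambda\|\nabla\beta\|_\infty e$.

Finally, $F$ and $G$ are paired with
\[K\lambda^{2\sigma}U+\lambda^{2r-2}V+\lambda^{2s-2}(U+\eta\nabla\times O),\qquad K\lambda^{2\sigma}B+\lambda^{2r-2}(B-\eta\nabla\times V)+\lambda^{2s-2}O.\]
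These have $L^2$ norms at most $C\lambda^sy$ and $C\lambda^ry$.
\end{proof}

By \eqref{eq-b}, the block $(u_q,b_q)$ of a truncated solution satisfies the equations of Lemma \ref{le-block} with $\beta=b_{\leq q-4}$ and
\begin{align*}
F_q&=[\Delta_q(b\cdot\nabla b)-\beta\cdot\nabla b_q]-\Delta_q(u\cdot\nabla u),\\
G_q&=[\Delta_q(b\cdot\nabla v)-\beta\cdot\nabla v_q]-\Delta_q(v\cdot\nabla b).
\end{align*}

\begin{Lemma}\label{le-flux}
If $r\geq\frac n2$ and $|s-r|\leq1$, then
\[\lambda_q\|\nabla\beta\|_\infty y_q+\lambda_q^s\|F_q\|_2+\lambda_q^r\|G_q\|_2\lesssim\sum_{j\leq k,\ (j,k,q)\in\mathcal T}\frac{\lmin}{\lmax}\,m_j\lambda_q\lambda_ky_k.\]
\end{Lemma}

\begin{proof}
The first term is covered by $\|\nabla\beta\|_\infty\lesssim\sum_{j\leq q}\lambda_jm_j$. For the others, apply \eqref{para2} to the brackets and \eqref{para1} to the remaining terms. In each product call the lower index $j$ and the higher index $k$, and use
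\begin{gather*}
\|u_j\|_2+\|v_j\|_2+\lambda_j\|b_j\|_2\lesssim\lambda_j^{1-\frac n2}m_j,\\
\lambda_k^s\|u_k\|_2+\lambda_k^{s-1}\|b_k\|_2+\lambda_k^r\|b_k\|_2+\lambda_k^{r-1}\|v_k\|_2\lesssim y_k.
\end{gather*}
Let $\theta=s$ for $F_q$ and $\theta=r$ for $G_q$.

Suppose $j\leq q$, so that $|k-q|\leq2$. If the low factor is $b_j$, the coefficient from Lemma \ref{le-para} is $\lambda_j^{1+n/2}$ and the high factor is at most $C\lambda_k^{1-\theta}y_k$. If the low factor is $u_j$ or $v_j$, the coefficient is at most $C\lambda_j^{n/2}\lambda_q$ and the high factor is at most $C\lambda_k^{-\theta}y_k$. After multiplication by $\lambda_q^\theta$, both cases give $C\lambda_jm_j\lambda_ky_k$, as required.

Suppose $q<j$, so that $k-j\leq2$. Then every term, multiplied by $\lambda_q^\theta$, is at most
\[C\lambda_q^{\theta+1+\frac n2}\lambda_k^{1-\frac n2-\theta}m_jy_k=C\lambda_{q-k}^{\theta+\frac n2}\,m_j\lambda_q\lambda_ky_k.\]
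This suffices because $\theta+\frac n2\geq1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-priori}]
Let $e_q$ be the energy of Lemma \ref{le-block} for $(u_q,b_q)$. Put $E=\sum w_q^2e_q\sim\|X\|_w^2$ and $z_q=\lambda_qw_qy_q$. In Lemma \ref{le-flux} we have $k\geq q-2$, so $w_q\leq4w_k$. Therefore
\[\frac{dE}{dt}+c\sum_qz_q^2\leq Cy_{-1}^2+C\sum_{\mathcal T}\frac{\lmin}{\lmax}m_jz_kz_q.\]
For small $\delta_0$, Lemma \ref{le-sum} gives $E'+\frac c2\sum z_q^2\leq CR^8\lambda_N^2E$, and \eqref{priori} follows. If all $m_j\leq\delta_0$, it gives $E'+c'E\leq Cy_{-1}^2$ with $c'>0$. The last assertion follows because $y_{-1}\lesssim\|X(0)\|_2\lesssim\|X(0)\|_w$ by \eqref{energy}.
\end{proof}

\begin{proof}[Proof of existence in Theorem \ref{thm-well}, and of (b) and (c)]
Write $\|\cdot\|_*$ for the norm with $w\equiv1$. There is $C_1\geq1$ such that
\[m_j\leq C_1\lambda_j^{\frac n2-r}y_j\quad\text{and}\quad m_j\leq C_1y_j.\]
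Given a datum $X_0$, let $R_0=1+\|X_0\|_*$ and $R=4C_1C_0^{1/2}R_0$, and choose $i\geq0$ with $\lambda_i\geq R/\delta_0$. For large $N_0\geq0$ the weight $w_q=\min\{\lambda_i,\max(1,\lambda_{q-N_0})\}$ satisfies $\|X_0\|_w\leq R_0$. Let $\mathcal O$ be the open $\|\cdot\|_*$-ball of radius $\lambda_i^{-1}$ about $X_0$. All data in $\mathcal O$ have $w$-norm at most $2R_0$.

Let $X^\ell$ be the truncated solution with a datum in $\mathcal O$. As long as $\|X^\ell\|_w\leq4C_0^{1/2}R_0$, condition \eqref{control} holds with $N=N_0+i$. By \eqref{priori} and continuity in time, this bound persists up to $T=(C_0R^8\lambda_N^2)^{-1}$. Thus \eqref{control} holds on $[0,T]$ for all $\ell$ and all data in $\mathcal O$. If $r>\frac n2$, we may instead take $w\equiv1$ and choose $N$ with $R\lambda_N^{n/2-r}\leq\delta_0$, which proves (b).

Now \eqref{priori} holds for every weight. A compact set $\mathcal K\subset\mathcal O$ is bounded in $\|\cdot\|_{w'}$ for some unbounded weight $w'$. Consequently
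\begin{equation}\label{tails}
\sup_\ell\ \sup_{0\leq t\leq T}\ \sum_{q>Q}y_q^2\longrightarrow0\quad\text{as }Q\to\infty,\text{ uniformly for data in }\mathcal K.
\end{equation}
Also $\partial_tX^\ell$ is bounded in $L^\infty_tH^{-4}$. By the Arzel\`a-Ascoli theorem a subsequence converges in $C_tL^2_{\rm loc}$. The limit $X$ satisfies \eqref{HMHD} and inherits \eqref{priori} and \eqref{tails}. Each block $X_q$ is continuous in time with values in $L^2$, so \eqref{tails} gives $X\in C([0,T];H^s\times H^r)$.

By \eqref{tails}, condition \eqref{control} holds with any smaller $\delta_0$ once $N$ is increased. Hence Theorem \ref{thm-priori} applies with $(s+k,r+k)$ for every $k$, and $H^\infty$ data give smooth solutions. For small data, the last assertion of Theorem \ref{thm-priori} with $w\equiv1$ keeps all $m_j$ below $\delta_0$ for all time, so $T$ is arbitrary.
\end{proof}

\section{Uniqueness and continuity}

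We compare two solutions in a norm of negative order, as is done for the Navier-Stokes equation in \cite{FLT}.

\begin{Theorem}\label{thm-uniq}
There is $\delta_1>0$ with the following property. Let $X_1,X_2$ be solutions in $C([0,T];H^{\frac n2-1}\times H^{\frac n2})$ with velocities in $L^2_tH^{\frac12}$, and let $m_j=m_j(X_1)+m_j(X_2)$. Suppose that, on $[0,T]$, $m_j\leq R$ for all $j$ and $m_j\leq\delta_1$ for $j>N$, where $R\geq1$ and $N\geq0$. Then
\[\|X_1(t)-X_2(t)\|_{H^{-1/2}}\leq Ce^{CR^8\lambda_N^2t}\|X_1(0)-X_2(0)\|_{H^{-1/2}}.\]
\end{Theorem}

\begin{proof}
Let $(U,B,V)=(u_1-u_2,b_1-b_2,v_1-v_2)$. The fields $u_i,b_i,v_i$ belong to $C_tL^2$, so $(U_q,B_q)\in C^1_tL^2$. Lemma \ref{le-block} applies to this block with $s=r=-\frac12$, $\beta=(b_1)_{\leq q-4}$ and
\begin{align*}
F_q&=[\Delta_q(b_1\cdot\nabla B)-\beta\cdot\nabla B_q]+\Delta_q(B\cdot\nabla b_2-u_1\cdot\nabla U-U\cdot\nabla u_2),\\
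G_q&=[\Delta_q(b_1\cdot\nabla V)-\beta\cdot\nabla V_q]+\Delta_q(B\cdot\nabla v_2-v_1\cdot\nabla B-V\cdot\nabla b_2).
\end{align*}
Put $z_q=\lambda_q^{1/2}(\|U_q\|_2+\|B_q\|_2)$. In each product let $k$ be the index of the factor $U$, $B$ or $V$, and $j$ the index of the other factor.

By Lemma \ref{le-para}, a product without $V$ contributes at most $C\gamma\,m_jz_k$ to $\lambda_q^{-3/2}(\|F_q\|_2+\|G_q\|_2)$, where
\[\gamma=\lambda_q^{-1/2}\lmin^{n/2}\lambda_j^{1-n/2}\lambda_k^{-1/2}.\]
In the two products with $V$ the other factor is magnetic, and the coefficient from Lemma \ref{le-para} is at most $\lmin^{n/2}\min(\lambda_j,\lambda_q)$. Since $\|V_k\|_2\lesssim\lambda_k^{1/2}z_k$, they contribute at most
\[C\gamma\,m_jz_k\,\frac{\lambda_k}{\max(\lambda_j,\lambda_q)}\leq4C\gamma\,m_jz_k.\]
Now $\gamma\sim\lmin/\lmax$ if $j$ is the smallest index, and $\gamma\sim(\lmin/\lmax)^{(n-1)/2}$ otherwise. The term with $\nabla\beta$ is treated as in Lemma \ref{le-flux}. Thus the sum $E\sim\|(U,B)\|_{H^{-1/2}}^2$ of the block energies satisfies, in time-integrated form,
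\[\frac{dE}{dt}+c\sum_qz_q^2\leq CE+C\sum_{\mathcal T}\Big(\frac{\lmin}{\lmax}\Big)^{1/2}m_jz_kz_q.\]
The sum $\sum z_q^2\sim\|(U,B)\|_{H^{1/2}}^2$ is integrable in time, so it may be absorbed. Lemma \ref{le-sum} and Gr\"onwall's inequality finish the proof.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm-well}]
A continuous solution has compact range, so $m_j(t)\to0$ uniformly in $t$. Hence $R$ and $N$ as in Theorem \ref{thm-uniq} always exist, and (a) follows. A convergent sequence of data in $\mathcal O$ forms, with its limit, a compact set. By \eqref{tails} the same $R$ and $N$ serve for all its solutions, which therefore converge in $C_tH^{-1/2}$. Using \eqref{tails} again, they converge in $C_t(H^s\times H^r)$.
\end{proof}

From now on $n=3$. We shall use the following consequence of Theorem \ref{thm-well}. An $H^\infty$ datum has a unique maximal smooth solution, which continues as long as its norm in $H^s\times H^r$ stays bounded for some $(s,r)\in\mathcal W$ with $r>\frac32$.

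\section{Norm inflation}

\begin{Theorem}\label{thm-infl}
Norm inflation occurs in each of the following cases:
\begin{itemize}
\item[(i)] $r<\frac32$ and $r\neq0$;
\item[(ii)] $r>\max(s,0)+1$ or $s>\max(r,0)+1$;
\item[(iii)] $s<\frac12$ and $s\neq0$.
\end{itemize}
\end{Theorem}

These cases cover the complement of $\mathcal W\cup\mathcal E$. Indeed, if $r\geq\frac32$ and $|s-r|>1$, then (ii) applies. If $r<\frac32$ and (i) does not apply, then $r=0$, and (ii) and (iii) leave only $\mathcal E$.

We use cylindrical coordinates $(\rho,\vartheta,z)$ and put $x^\perp=e_3\times x$. The quantity $\|f\|_{\dot H^r}=\||\xi|^r\hat f\|_2$ is allowed to be infinite.

\subsection{Supercritical magnetic field}
For $b=\Pi(\rho,z)x^\perp$ we have
\begin{equation}\label{swirl}
b\cdot\nabla b=-\rho\Pi^2e_\rho,\qquad\nabla\times\nabla\cdot(b\otimes b)=-\partial_z(\Pi^2)\,x^\perp.
\end{equation}
So the Hall term is a Burgers nonlinearity, a fact used in \cite{CW} to produce singularities without resistivity. With resistivity this class is globally regular \cite{FHN}. We include a proof for general coefficients.

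\begin{Lemma}\label{le-global}
If $u_0=0$ and $b_0=\Pi_0(\rho,z)x^\perp\in C_c^\infty$, then the smooth solution is global.
\end{Lemma}

\begin{proof}
System \eqref{HMHD} is invariant under $(u,b)(x)\mapsto(Qu,(\det Q)Qb)(Q^{-1}x)$ for orthogonal $Q$, and the data are invariant when $Qe_3=e_3$. By uniqueness $u$ is axisymmetric without swirl, $b=\Pi x^\perp$, and $\omega=\nabla\times u=\Gamma x^\perp$. The formula $\Pi=\int_0^1\partial_1(b\cdot e_2)(\alpha x_1,x_2,x_3)\,d\alpha$ shows that $\Pi\in C_tH^\infty$, and likewise for $\Gamma$. By \eqref{swirl},
\begin{align*}
\Pi_t+u\cdot\nabla\Pi-\eta\partial_z(\Pi^2)&=\mu(\Delta+\tfrac2\rho\partial_\rho)\Pi,\\
\Gamma_t+u\cdot\nabla\Gamma+\partial_z(\Pi^2)&=\nu(\Delta+\tfrac2\rho\partial_\rho)\Gamma.
\end{align*}
For even $p$ we have $\int\rho^{-1}\partial_\rho(f^p)\,dx\leq0$. Hence $\|\Pi\|_p$ is nonincreasing for even $p$ and for $p=\infty$, and $\frac d{dt}\|\Gamma\|_2^2\lesssim\|\Pi\|_4^4$.

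Work on a bounded time interval. Axisymmetry gives $x^\perp\cdot\nabla u=e_3\times u$, so
\[\tfrac12\tfrac d{dt}\|\omega\|_2^2+\nu\|\nabla\omega\|_2^2\lesssim\|\Gamma\|_2\|u\|_3\|\omega\|_6+\|\Pi\|_\infty\|b\|_2\|\nabla\omega\|_2.\]
With \eqref{energy} this bounds $u$ in $H^1$. Next,
\[b_t-\mu\Delta b=\Pi\,e_3\times u+(2\eta\Pi e_3-u)\cdot\nabla b,\]
and the right side has $L^2$ norm at most $C(1+\|b\|_{H^{3/2}})$. Duhamel's formula and interpolation with $L^2$ give
\[\sup_t\|b\|_{H^{7/4}}\leq C+C\sup_t\|b\|_{H^{7/4}}^{6/7}.\]
So the solution is bounded in $H^1\times H^{7/4}$ and continues.
\end{proof}

The Burgers equation involves $\rho$ only as a parameter. Oscillations in $\rho$ are therefore free, and they produce growth of every Sobolev norm other than $L^2$.

\begin{Lemma}\label{le-burgers}
Let $r\neq0$ and $K>0$. There are $\tau_*>0$ and $\bar b=\bar\Pi(\tau,\rho,z)x^\perp\in C_c^\infty([0,\tau_*]\times\R^3)$ such that $\bar b_\tau+\eta\nabla\times\nabla\cdot(\bar b\otimes\bar b)=0$ and
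\[0<\|\bar b(0)\|_{\dot H^r}<\infty,\qquad\|\bar b(\tau_*)\|_{\dot H^r}\geq K\|\bar b(0)\|_{\dot H^r}.\]
\end{Lemma}

\begin{proof}
By \eqref{swirl} we must solve $\bar\Pi_\tau=\eta\partial_z(\bar\Pi^2)$. Take an integer $k\geq|r|$ and $g=g_1^{(k)}$, where $0\neq g_1\in C_c^\infty(\R)$. Let $G(\tau,z)$ be the solution with datum $g$, given by $G(\tau,y-2\eta\tau g(y))=g(y)$. It is smooth for $0\leq\tau<\tau_0=(2\eta\max g')^{-1}$ and for small negative $\tau$. For any functions $a(\rho)$ and $d(\rho)$, the function $aG(a\tau,z+d)$ is again a solution where it is defined. Fix $\psi\in C_c^\infty((1,4))$ with $0\leq\psi\leq1$ and $\psi=1$ on $[2,3]$.

\emph{Case $r>0$.} Since $g'$ vanishes to second order relative to its maximum,
\begin{equation}\label{shock}
\|G_z(\tau)\|_{L^2(\R)}^2=\int\frac{g'(y)^2}{1-2\eta\tau g'(y)}\,dy\longrightarrow\infty\qquad\text{as }\tau\uparrow\tau_0.
\end{equation}
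Fix $\tau_*<\tau_0$. For large $N$ put $\delta=N^{-r/2}$ and
\[\bar b_N=\psi(\rho)\,G\big(\psi(\rho)\tau,\,z+\delta\sin N\rho\big)\,x^\perp.\]
Let $\bar b_\infty$ be the same field with $\delta=0$, and $f_N=\bar b_N-\bar b_\infty$. For integers $i\geq0$ we have $\|f_N(0)\|_{H^i}\leq C_i\delta N^i$. By interpolation $\|f_N(0)\|_{H^r}\leq C\delta N^r$, with $C$ independent of $\tau_*$.

At time $\tau_*$ we have $f_N/\delta=h\sin N\rho+o(1)$ in $L^2$, where $h=\psi G_z(\psi\tau_*,z)x^\perp$. Moreover
\[h\sin N\rho=-N^{-1}\partial_\rho(h\cos N\rho)+o(1)=-N^{-1}\nabla\cdot(h\otimes e_\rho\cos N\rho)+o(1).\]
So the part of $h\sin N\rho$ with frequencies $|\xi|\leq N/2$ has $L^2$ norm at most $\frac12\|h\cos N\rho\|_2+o(1)$. Both $\|h\sin N\rho\|_2$ and $\|h\cos N\rho\|_2$ tend to $\|h\|_2/\sqrt2$. Hence $\|f_N(\tau_*)\|_{\dot H^r}\gtrsim\delta N^r\|h\|_2$ for large $N$. Since $\delta N^r\to\infty$, the field $\bar b_\infty$ is negligible at both times, and
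\[\liminf_{N\to\infty}\frac{\|\bar b_N(\tau_*)\|_{\dot H^r}}{\|\bar b_N(0)\|_{\dot H^r}}\gtrsim\|h\|_2\gtrsim\|G_z(\tau_*)\|_{L^2(\R)}.\]
By \eqref{shock} it suffices to take $\tau_*$ close to $\tau_0$ and then $N$ large.

\emph{Case $r<0$.} Put $a_N=\psi(\rho)\sin N\rho$ and $\bar b_N=a_NG(a_N\tau,z)x^\perp$, with $\tau_*$ small. Then $\bar b_N(0)=\partial_z^k(a_Ng_1x^\perp)$. The Fourier transform of $a_Ng_1x^\perp$ tends to zero locally uniformly, and $|\xi|^r|\xi_3|^k$ is locally bounded. The frequencies $|\xi|>Q$ contribute $O(Q^r)$ to $\|\bar b_N(0)\|_{\dot H^r}$, uniformly in $N$. Hence $\|\bar b_N(0)\|_{\dot H^r}\to0$. On the other hand, $\bar b_N(\tau_*)$ converges weakly in $L^2$ to
\[\frac1{2\pi}\int_0^{2\pi}\psi\sin\alpha\;G(\tau_*\psi\sin\alpha,z)\,d\alpha\;x^\perp=\big(\eta\tau_*\psi^2gg'+O(\tau_*^2)\big)x^\perp\neq0.\]
Thus $\liminf\|\bar b_N(\tau_*)\|_{\dot H^r}>0$, and we take $N$ large.
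\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-infl}(i)]
Take $\bar b$ from Lemma \ref{le-burgers} with $K=4\varepsilon^{-2}$. For large $\lambda$ put
\[u_0=0,\qquad b_0(x)=A\bar b(0,\lambda x),\qquad A=\frac{\varepsilon\lambda^{3/2-r}}{2\|\bar b(0)\|_{\dot H^r}}.\]
Since $r<\frac32$, we have $A\to\infty$ as $\lambda\to\infty$. The solution is global by Lemma \ref{le-global}. Write it as $(u,b)(t,x)=A(\tilde u,\tilde b)(A\lambda^2t,\lambda x)$. Then
\[\tilde b_\tau+\eta\nabla\times\nabla\cdot(\tilde b\otimes\tilde b)=\lambda^{-1}\nabla\times(\tilde u\times\tilde b)+\mu A^{-1}\Delta\tilde b,\]
and $\|(\tilde u,\tilde b)(\tau)\|_2\leq\|\bar b(0)\|_2=\|\bar b(\tau)\|_2$.

Let $B=\tilde b-\bar b$ and $\mathcal H(f,g,h)=\int(f\otimes g):\nabla(\nabla\times h)\,dx$. For divergence free $f$ we have $\mathcal H(f,f,f)=0$. Differentiating this identity at $\bar b$ in the direction $B$ gives
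\[\mathcal H(B,\bar b,\bar b)+\mathcal H(\bar b,B,\bar b)+\mathcal H(\bar b,\bar b,B)=0.\]
Therefore
\begin{align*}
\tfrac d{d\tau}\langle\tilde b,\bar b\rangle&=\eta\mathcal H(\tilde b,\tilde b,\bar b)+\eta\mathcal H(\bar b,\bar b,\tilde b)+O(\lambda^{-1}+A^{-1})\\
&=\eta\mathcal H(B,B,\bar b)+O(\lambda^{-1}+A^{-1}).
\end{align*}
With constants depending on $\bar b$, it follows that
\[\|B(\tau)\|_2^2\leq2\big(\|\bar b(0)\|_2^2-\langle\tilde b,\bar b\rangle(\tau)\big)\leq C\int_0^\tau\|B\|_2^2+C(\lambda^{-1}+A^{-1}).\]
So $\tilde b(\tau_*)\to\bar b(\tau_*)$ in $L^2$ as $\lambda\to\infty$. Finally,
\[\|Af(\lambda\,\cdot)\|_{H^r}^2=A^2\lambda^{2r-3}\int(\lambda^{-2}+|\xi|^2)^r|\hat f|^2\,d\xi.\]
Dominated convergence gives $\|b_0\|_{H^r}\to\varepsilon/2$. At the time $t_*=\tau_*/(A\lambda^2)$, which tends to $0$, Fatou's lemma gives $\liminf\|b(t_*)\|_{H^r}\geq K\varepsilon/2=2/\varepsilon$.
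\end{proof}

\subsection{Unbalanced regularities}
Here the inflation is visible in the second Picard iterate, as in \cite{BP}. A magnetic field of low frequency converts an oscillation of one unknown into an oscillation of the other, and gains only one derivative in doing so. A related threshold for non-resistive MHD was found in \cite{Wa}.

\begin{proof}[Proof of Theorem \ref{thm-infl}(ii)]
Fix a divergence free field $\beta$ and a function $\phi$, both real with Fourier transforms in $C_c^\infty(\{|\xi|<1\})$, such that $\phi\beta_3\not\equiv0$. Let
\[\zeta=\lambda^{-1}\nabla\times(\phi\cos(\lambda x_3)e_2),\qquad\delta=\lambda^{-a},\qquad t_*=\lambda^{-2}.\]
Let $X^0=(u^0,b^0)$ be the solution with datum $(0,\varepsilon\beta)$. Let $X$ be the solution with datum
\begin{align*}
&\text{Case 1:}\quad(\delta\zeta,\varepsilon\beta),&&\text{where }\max(s,0)<a<r-1;\\
&\text{Case 2:}\quad(0,\varepsilon\beta+\delta\zeta),&&\text{where }\max(r,0)<a<s-1.
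\end{align*}
We fix $\varepsilon$ small and let $\lambda\to\infty$. In both cases $\|X(0)\|_{H^s\times H^r}\leq C\varepsilon+o(1)$.

The norm $[f]=\int\sup_{0\leq t\leq t_*}|\hat f(t,\xi)|\,d\xi$ satisfies
\[\|f\|_\infty\lesssim[f],\qquad[fg]\lesssim[f][g],\qquad[I_\kappa\nabla f]\lesssim\lambda^{-1}[f],\qquad[I_\kappa\nabla^2f]\lesssim[f]\]
for $\kappa\in\{\nu,\mu\}$. Duhamel's formula gives
\begin{equation}\label{wiener}
[u-e^{\nu t\Delta}u_0]\lesssim\lambda^{-1}([u]^2+[b]^2),\qquad[b-e^{\mu t\Delta}b_0]\lesssim\lambda^{-1}[u][b]+[b]^2.
\end{equation}
The same holds on shorter intervals, and for a smooth solution the norms depend continuously on the interval. Hence $[X]\lesssim\varepsilon$ for as long as the solution exists within $[0,t_*]$. The standard tame product estimate gives
\[\tfrac d{dt}\|X\|_{H^2}^2+c\|\nabla X\|_{H^2}^2\lesssim\|X\|_\infty\big(\|X\|_{H^2}+\|\nabla X\|_{H^2}\big)\|\nabla X\|_{H^2}.\]
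So for small $\varepsilon$ the smooth solution does exist on $[0,t_*]$. By \eqref{wiener}, $[u]+[b-\varepsilon\beta]\lesssim\varepsilon^2+o(1)$. All of this also holds for $X^0$.

The difference $(U,B)=X-X^0$ satisfies, with $S=b\otimes B+B\otimes b^0$,
\begin{align*}
U&=e^{\nu t\Delta}U_0+I_\nu\PP\nabla\cdot(S-u\otimes U-U\otimes u^0),\\
B&=e^{\mu t\Delta}B_0+I_\mu\nabla\times(U\times b+u^0\times B)-\eta I_\mu\nabla\times\nabla\cdot S.
\end{align*}
Thus
\[[U-e^{\nu t\Delta}U_0]\lesssim\varepsilon\lambda^{-1}([U]+[B]),\qquad[B-e^{\mu t\Delta}B_0]\lesssim\varepsilon\lambda^{-1}[U]+\varepsilon[B].\]
In Case 1 this yields $[B]\lesssim\varepsilon\delta/\lambda$ and $[U-\delta e^{\nu t\Delta}\zeta]\lesssim\varepsilon\delta$. In Case 2 it yields $[U]\lesssim\varepsilon\delta/\lambda$ and $[B-\delta e^{\mu t\Delta}\zeta]\lesssim\varepsilon\delta$. Substituting back, we find
\begin{align*}
&\text{Case 1:}\quad B=\varepsilon\delta\,I_\mu\big(\beta\cdot\nabla e^{\nu t\Delta}\zeta-e^{\nu t\Delta}\zeta\cdot\nabla\beta\big)+E,\\
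&\text{Case 2:}\quad U=\varepsilon\delta\,I_\nu\PP\big(\beta\cdot\nabla e^{\mu t\Delta}\zeta+e^{\mu t\Delta}\zeta\cdot\nabla\beta\big)+E,
\end{align*}
with $[E]\lesssim(\varepsilon^2+o(1))\delta/\lambda$.

The explicit terms have spectrum within distance $2$ of $\pm\lambda e_3$. There, for $t\leq t_*$, we have $e^{-\kappa t|\xi|^2}=e^{-\kappa t\lambda^2}+O(\lambda^{-1})$, and the symbol of $\PP$ fixes $e_1$ up to $O(\lambda^{-1})$. Also $\zeta=\phi\sin(\lambda x_3)e_1+O(\lambda^{-1})$. So at time $t_*$ both explicit terms equal
\[\frac{\varepsilon\delta}\lambda\Big(c_0\,\phi\beta_3\cos(\lambda x_3)e_1+O(\lambda^{-1})\Big),\qquad c_0=\int_0^1e^{-\mu\tau-\nu(1-\tau)}\,d\tau,\]
with the error measured in $[\,\cdot\,]$. For small $\varepsilon$ and large $\lambda$, the Fourier transform of $B(t_*)$ in Case 1, and of $U(t_*)$ in Case 2, therefore has $L^1$ norm at least $c\varepsilon\delta/\lambda$ on the ball $|\xi-\lambda e_3|\leq2$. By the Cauchy-Schwarz inequality, $\|B(t_*)\|_{H^r}\gtrsim\varepsilon\lambda^{r-1-a}$ in Case 1 and $\|U(t_*)\|_{H^s}\gtrsim\varepsilon\lambda^{s-1-a}$ in Case 2. These bounds tend to infinity, while $X^0(t_*)$ stays bounded in every Sobolev space.
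\end{proof}

\subsection{Supercritical velocity}
Here $b\equiv0$. The mechanism, mixing for $s>0$ and un-mixing for $s<0$, is due to Luo \cite{L1,L2}. We need it in inhomogeneous spaces and for all $s<0$, so we give a proof, using flows that vary slowly in one direction as in \cite{CG}.

\begin{proof}[Proof of Theorem \ref{thm-infl}(iii)]
We use profiles depending on $(x_1,x_2,Z)$, to be evaluated at $Z=\kappa z$, and the norm $|f|_s=\||\xi_h|^s\hat f\|_2$ with $\xi_h=(\xi_1,\xi_2)$. Fix an integer $k\geq|s|+2$ and $0\neq\psi\in C_c^\infty((1,2))$. Fix $\psi_1\in C_c^\infty(\R)$ with $\psi_1=1$ on $[1,2]$. Fix $\Lambda\in C_c^\infty((0,\infty))$ with $\Lambda(\rho)=\rho$ on $[1,2]$ and $\int\Lambda\rho^i\,d\rho=0$ for $0\leq i\leq k+2$. Put
\begin{gather*}
\Theta=\psi(\rho)\psi(Z)\cos k\big(\vartheta-\delta\rho(\tau-\tau_1)\big),\\
\bar u_\kappa=\big(\delta\Lambda(\rho)\psi_1(Z)-\kappa\partial_Z\Theta\big)x^\perp+\partial_\vartheta\Theta\,e_3.
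\end{gather*}
Each term has vanishing horizontal moments up to order $k-2$, so its $|\cdot|_s$ norm is finite. The function $\partial_\vartheta\Theta$ is bounded, has fixed support and constant $L^2$ norm, and tends weakly to zero as $\delta|\tau-\tau_1|\to\infty$. In that limit $|\partial_\vartheta\Theta|_s\to\infty$ if $s>0$. If $s<0$, then $|\partial_\vartheta\Theta|_s\to0$, by the vanishing moments and dominated convergence. Take $\tau_1=0$ if $s>0$ and $\tau_1=\tau_*$ if $s<0$. Choosing $\delta$ small and then $\tau_*$ large, we obtain
\[|\bar u_0(\tau_*)|_s\geq4\varepsilon^{-2}|\bar u_0(0)|_s.\]

Now let $\kappa\to0$. With $Z=\kappa z$ the field $\bar u_\kappa$ is divergence free, and all its derivatives are bounded uniformly in $\kappa$. For each fixed $Z$, the field $\bar u_0$ is an exact $z$-independent Euler flow with pressure $-\delta^2\psi_1(Z)^2\int_\rho^\infty\Lambda(\rho')^2\rho'\,d\rho'$. Hence, for any viscosity $\nu'\leq\kappa$, the field $\bar u_\kappa$ satisfies the Navier-Stokes equation up to an error that is $O(\kappa)$, with all its derivatives, on a set of volume $O(\kappa^{-1})$. Let $\tilde u$ be the exact solution with the same datum, and $d=\|\tilde u-\bar u_\kappa\|_{H^3}$. The usual energy estimate gives $d'\leq C(d+d^2+\kappa^{1/2})$. So $\tilde u$ is smooth on $[0,\tau_*]$, and $d\leq C\kappa^{1/2}$ there.

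Put $u(t,x)=A\tilde u(A\lambda t,\lambda x)$ with $A=\varepsilon\kappa^{1/2}\lambda^{3/2-s}/(2|\bar u_0(0)|_s)$. Then $(u,0)$ solves \eqref{HMHD} if $\nu'=\nu\lambda/A$. Since $s<\frac12$, we can choose $\lambda\geq\kappa^{-1}$ so that $\nu'\leq\kappa$. For a profile $f$,
\[\|Af(\lambda x_1,\lambda x_2,\kappa\lambda x_3)\|_{H^s}^2=A^2\kappa^{-1}\lambda^{2s-3}\int(\lambda^{-2}+|\xi_h|^2+\kappa^2\xi_3^2)^s|\hat f|^2\,d\xi.\]
As in case (i), $\|u(0)\|_{H^s}\to\varepsilon/2$ and $\liminf\|u(t_*)\|_{H^s}\geq2/\varepsilon$, where $t_*=\tau_*/(A\lambda)\to0$.
\end{proof}

\subsection{The exceptional set}
\begin{proof}[Proof of Theorem \ref{thm-ill}(a)]
It remains to exclude norm inflation on $\mathcal W\cup\mathcal E$. On $\mathcal W$ this follows from Theorem \ref{thm-well}, and at $(0,0)$ from \eqref{energy}. Let $r=0$ and $\frac12\leq s\leq1$. By \eqref{product}, $\|u\times\Omega\|_{H^{s-1}}\lesssim\|u\|_{H^{1/2}}\|\Omega\|_{H^s}$. So \eqref{eq-Om} gives
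\[\tfrac d{dt}\|\Omega\|_{H^{s-1}}^2+\nu\|\nabla\Omega\|_{H^{s-1}}^2\lesssim\|u\|_{H^{1/2}}^2\big(\|\Omega\|_{H^{s-1}}^2+\|\nabla\Omega\|_{H^{s-1}}^2\big)+\|\nabla b\|_2^2.\]
Moreover $\|X\|_{H^s\times L^2}\sim\|X\|_2+\|\Omega\|_{H^{s-1}}$. By \eqref{energy} and a continuity argument, smooth solutions with small data satisfy $\|X(t)\|_{H^s\times L^2}\lesssim\|X(0)\|_{H^s\times L^2}$ for $t\leq1$.
\end{proof}

\section{Non-uniqueness}

We prove Theorem \ref{thm-ill}(b) by convex integration \cite{DLS,BV}, with concentrated shear flows in the spirit of \cite{DS,MS}. The perturbations keep the velocity one derivative smoother than the magnetic field. All errors other than the stress are removed by solving a parabolic equation, so no inverse divergence is needed.

Fix $T>0$, on which constants may now depend. Let
\[\mathcal X=C([0,T];H^1\times L^2),\qquad\mathcal Y=C([0,T];H^{3/4}\times H^{-1/4}).\]
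The operator $\mathcal I(f,g)=(I_\nu\PP f,I_\mu g)$ is bounded from $C_t(H^{-3/4}\times H^{-7/4})$ to $\mathcal X$. Put
\[\mathcal B(X,X')=\mathcal I\big(-\nabla\cdot(u\otimes u'),\ \nabla\times(u\times b')\big).\]
By \eqref{product},
\begin{equation}\label{bilinear}
\|\mathcal B(X,X')\|_{\mathcal X}+\|\mathcal B(X',X)\|_{\mathcal X}\leq C_*\|X\|_{\mathcal X}\|X'\|_{\mathcal Y}.
\end{equation}
Consider the forced system
\begin{equation}\label{forced}
\begin{split}
u_t-\nu\Delta u+\nabla\cdot(u\otimes u)+\nabla p&=f,\\
b_t-\mu\Delta b-\nabla\times(u\times b)&=-\eta\nabla\times f,
\end{split}
\end{equation}
which is unaffected when a gradient is added to $f$. A \emph{subsolution} is a pair $(X,R)$, vanishing at $t=0$, such that $X\in\mathcal X$ is divergence free, $R\in C_tL^1$ is a symmetric matrix field, and \eqref{forced} holds with $f=\nabla\cdot(b\otimes b+R)$. If $R=0$, then $X$ solves \eqref{HMHD}. We write $\|R\|$ for the norm in $C_tL^1$.

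\begin{Lemma}\label{le-step}
There are $c_*,C>0$ with the following property. If $(X,R)$ is a subsolution with $\|X\|_{\mathcal X}+\|R\|^{1/2}\leq c_*$, then for every $\varepsilon>0$ there is a subsolution $(X',R')$ with
\[\|R'\|\leq\varepsilon,\qquad\|X'-X\|_{\mathcal Y}\leq\varepsilon,\qquad\|X'-X\|_{\mathcal X}\leq C\|R\|^{1/2}+\varepsilon.\]
\end{Lemma}

\begin{proof}
We may assume $R\neq0$.

\emph{Amplitudes.} Choose a symmetric $\bar R\in C_c^\infty((0,T]\times\R^3)$ with $\|R-\bar R\|\leq\min(\varepsilon/2,\|R\|)$. Choose $\psi\in C_c^\infty((0,T]\times\R^3)$ with $0\leq\psi\leq1$ and $\psi=1$ on the support of $\bar R$. Let $\gamma=(\gamma_0^2+|\bar R|^2)^{1/2}$, where $\gamma_0>0$ is so small that $\|\psi^2\gamma\|\leq3\|R\|$. Let $k$ run over the nine vectors $e_i$ and $e_i\pm e_j$, $i<j$, and put
\[A_{e_i}=\psi(\gamma+\bar R_{ii})^{1/2},\qquad A_{e_i\pm e_j}=\psi\big(\tfrac12(\gamma\pm\bar R_{ij})\big)^{1/2}.\]
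These functions are smooth, and
\begin{equation}\label{decomp}
\sum_kA_k^2\,k\otimes k=\bar R+3\psi^2\gamma\,{\rm Id},\qquad\sup_t\|A_k\|_2^2\leq6\|R\|.
\end{equation}

\emph{The perturbation.} Fix, once and for all, pairwise linearly independent $\xi_k\in\mathbb Z^3$ with $\xi_k\cdot k=0$. Given $\kappa>0$, take a smooth $1$-periodic $\phi$ with
\[\int_0^1\phi=0,\qquad\int_0^1\phi^2=1,\qquad\int_0^1|\phi|\leq\kappa,\]
and a periodic $\Phi$ with $\Phi''=-\phi$. For large $\lambda$ put $\phi_k=\phi(\lambda\xi_k\cdot x)$ and
\[a=\frac\mu{\eta\lambda^2}\nabla\times\sum_k\frac{A_k\Phi(\lambda\xi_k\cdot x)}{|\xi_k|^2}\,k,\qquad h=\frac\eta\mu\nabla\times a,\qquad W=\Big(-\frac a\nu,\,h\Big).\]
Below, $o(1)$ and $\limsup$ refer to $\lambda\to\infty$ with $\kappa$ fixed. These fields have a fixed compact support. Uniformly on it, $a$ and $a_t$ are $o(1)$, their gradients are bounded, and
\[h=h_0+o(1)\ \text{ with }\ h_0=\sum_kA_k\phi_kk,\qquad|\nabla a|\leq C\sum_k|A_k\phi_k|+o(1).\]
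By interpolation, $W\to0$ and $W_t\to0$ in $\mathcal Y$. In integrals against continuous compactly supported functions, a rapidly oscillating periodic factor may be replaced by its mean, with an error $o(1)$ uniform in $t$. For $k\neq l$ the mean of $|\phi_k\phi_l|$ is at most $\kappa^2$, since $\xi_k$ and $\xi_l$ are independent. With $S=\sum_kA_k^2\phi_k^2\,k\otimes k$, we conclude that
\begin{gather}
\limsup\|W\|_{\mathcal X}\leq C\|R\|^{1/2},\label{W}\\
\limsup\big(\|\nabla a\|+\|h_0\|+\|h_0\otimes h_0-S\|\big)\leq C'\kappa,\label{thin}
\end{gather}
for $\kappa\leq1$. Here $C'$ depends on the $A_k$ but not on $\kappa$. Since $k\cdot\nabla\phi_k=0$, \eqref{decomp} gives
\begin{equation}\label{osc}
\nabla\cdot S=\nabla\cdot\bar R+\nabla(3\psi^2\gamma)+f_\lambda,\qquad f_\lambda=\sum_k(k\cdot\nabla A_k^2)(\phi_k^2-1)\,k.
\end{equation}
The field $f_\lambda$ is bounded in $C_tL^2$. It is $O(\lambda^{-1})$ in $C_tH^{-1}$, because $\phi^2-1$ has a periodic primitive. Hence $f_\lambda\to0$ in $C_tH^{-3/4}$.

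\emph{The corrector.} Applying $(\partial_t-\nu\Delta,\partial_t-\mu\Delta)$ to $W$ gives $W_t+(\Delta a,-\eta\nabla\times\Delta a)$. So $X'=X+W+Z$ solves \eqref{forced} with the force $f'=f+\Delta a+f_\lambda$, provided that
\[Z=Z_0+\mathcal B(X+W,Z)+\mathcal B(Z,X+W)+\mathcal B(Z,Z),\]
where
\[Z_0=\mathcal I\big((f_\lambda,-\eta\nabla\times f_\lambda)-W_t\big)+\mathcal B(X,W)+\mathcal B(W,X)+\mathcal B(W,W).\]
By \eqref{bilinear}, $Z_0\to0$ in $\mathcal X$. If $c_*$ is small, \eqref{W} gives $C_*\|X+W\|_{\mathcal X}\leq\frac12$ for large $\lambda$. The contraction principle then provides a divergence free $Z$ with $Z(0)=0$ and $\|Z\|_{\mathcal X}\leq4\|Z_0\|_{\mathcal X}=o(1)$. This proves the two bounds on $X'-X$ for large $\lambda$.

\emph{The new stress.} We have $\Delta a=\nabla\cdot(\nabla a+\nabla a^T)$. By \eqref{osc}, $f'$ equals $\nabla\cdot(b'\otimes b'+R')$ up to a gradient, where
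\[R'=R-\bar R+\nabla a+\nabla a^T+S+b\otimes b-b'\otimes b'.\]
This field is symmetric and vanishes at $t=0$. Since $b'=b+h_0+o(1)$ in $C_tL^2$, \eqref{thin} gives
\[\limsup\|R'\|\leq\tfrac\varepsilon2+2C'\kappa+2\limsup\|b\otimes h_0\|.\]
Split $b$ into a bounded field and a field that is arbitrarily small in $C_tL^2$. Then \eqref{W} and \eqref{thin} show that the last term tends to zero with $\kappa$. We choose $\kappa$ small and then $\lambda$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-ill}(b)]
Take a symmetric $S_0\in C_c^\infty((0,T)\times\R^3)$ such that $f_0=\nabla\cdot S_0$ has nonzero curl. For small $\varepsilon_0>0$ the equation
\[X_1=\varepsilon_0\mathcal I(f_0,-\eta\nabla\times f_0)+\mathcal B(X_1,X_1)\]
has a solution with $\|X_1\|_{\mathcal X}\lesssim\varepsilon_0$, and $X_1\neq0$. With $R_1=\varepsilon_0S_0-b_1\otimes b_1$ it forms a subsolution, and $\|R_1\|\lesssim\varepsilon_0$. Choose $\varepsilon_j>0$ with
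\[\sum_{j\geq1}\varepsilon_j^{1/2}\leq\varepsilon_0^{1/2},\qquad\sum_{j\geq1}\varepsilon_j<\|X_1\|_{\mathcal Y}.\]
Apply Lemma \ref{le-step} repeatedly, with $\varepsilon=\varepsilon_j$ at step $j$. The increments have total $\mathcal X$ norm $O(\varepsilon_0^{1/2})$, so the hypothesis of the lemma persists if $\varepsilon_0$ is small. Thus $X_j\to X$ in $\mathcal X$ and $R_j\to0$ in $C_tL^1$. The limit solves \eqref{HMHD} with zero data. It is nonzero because $\|X-X_1\|_{\mathcal Y}<\|X_1\|_{\mathcal Y}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
On $\mathcal W$, well-posedness is Theorem \ref{thm-well} with $n=3$. Outside $\mathcal W\cup\mathcal E$, norm inflation contradicts uniqueness together with continuity at the zero datum. On $\mathcal E$, uniqueness fails for the zero datum by Theorem \ref{thm-ill}(b).
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCD} H. Bahouri, J.-Y. Chemin and R. Danchin, \emph{Fourier Analysis and Nonlinear Partial Differential Equations}, Springer, 2011.

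\bibitem{BP} J. Bourgain and N. Pavlovi\'c, \emph{Ill-posedness of the Navier-Stokes equations in a critical space in 3D}, J. Funct. Anal. 255 (2008), 2233--2247.

\bibitem{BV} T. Buckmaster and V. Vicol, \emph{Nonuniqueness of weak solutions to the Navier-Stokes equation}, Ann. of Math. 189 (2019), 101--144.

\bibitem{CDL} D. Chae, P. Degond and J.-G. Liu, \emph{Well-posedness for Hall-magnetohydrodynamics}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 31 (2014), 555--565.

\bibitem{CW} D. Chae and S. Weng, \emph{Singularity formation for the incompressible Hall-MHD equations without resistivity}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 33 (2016), 1009--1022.

\bibitem{CG} J.-Y. Chemin and I. Gallagher, \emph{Large, global solutions to the Navier-Stokes equations, slowly varying in one direction}, Trans. Amer. Math. Soc. 362 (2010), 2859--2873.

\bibitem{D1} M. Dai, \emph{Local well-posedness of the Hall-MHD system in $H^s(\R^n)$ with $s>\frac n2$}, arXiv:1709.02347.

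\bibitem{D2} M. Dai, \emph{Local well-posedness for the Hall-MHD system in optimal Sobolev spaces}, arXiv:1803.09556.

\bibitem{D3} M. Dai, \emph{Non-unique weak solutions in Leray-Hopf class of the 3D Hall-MHD system}, arXiv:1812.11311.

\bibitem{D4} M. Dai, \emph{Non-unique solutions for electron MHD}, arXiv:2405.14127.

\bibitem{DT1} R. Danchin and J. Tan, \emph{On the well-posedness of the Hall-magnetohydrodynamics system in critical spaces}, Comm. Partial Differential Equations 46 (2021), 31--65.

\bibitem{DT2} R. Danchin and J. Tan, \emph{The global solvability of the Hall-magnetohydrodynamics system in critical Sobolev spaces}, arXiv:1912.09194.

\bibitem{DS} S. Daneri and L. Sz\'ekelyhidi Jr., \emph{Non-uniqueness and h-principle for H\"older-continuous weak solutions of the Euler equations}, Arch. Ration. Mech. Anal. 224 (2017), 471--514.

\bibitem{DLS} C. De Lellis and L. Sz\'ekelyhidi Jr., \emph{Dissipative continuous Euler flows}, Invent. Math. 193 (2013), 377--407.

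\bibitem{FHN} J. Fan, S. Huang and G. Nakamura, \emph{Well-posedness for the axisymmetric incompressible viscous Hall-magnetohydrodynamic equations}, Appl. Math. Lett. 26 (2013), 963--967.

\bibitem{FLT} G. Furioli, P.-G. Lemari\'e-Rieusset and E. Terraneo, \emph{Unicit\'e dans $L^3(\R^3)$ et d'autres espaces fonctionnels limites pour Navier-Stokes}, Rev. Mat. Iberoamericana 16 (2000), 605--667.

\bibitem{KT} H. Koch and N. Tzvetkov, \emph{On the local well-posedness of the Benjamin-Ono equation in $H^s(\R)$}, Int. Math. Res. Not. (2003), 1449--1464.

\bibitem{L1} X. Luo, \emph{Illposedness of incompressible fluids in supercritical Sobolev spaces}, arXiv:2404.07813.

\bibitem{L2} X. Luo, \emph{Sharp norm inflation for 3D Navier-Stokes equations in supercritical spaces}, arXiv:2504.08288.

\bibitem{MS} S. Modena and L. Sz\'ekelyhidi Jr., \emph{Non-uniqueness for the transport equation with Sobolev vector fields}, Ann. PDE 4 (2018), article 18.

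\bibitem{PW} Y. Peng and H. Wang, \emph{Weak solutions to the Hall-MHD equations whose singular sets in time have Hausdorff dimension strictly less than 1}, arXiv:2307.06587.

\bibitem{Tan} J. Tan, \emph{New energy functionals for the incompressible Hall-MHD system}, Commun. Pure Appl. Anal.

\bibitem{Wa} Y. Wang, \emph{Magnetic norm inflation below the velocity regularity threshold for viscous non-resistive MHD}, arXiv:2611.01124.

\bibitem{Zh} S. Zhang, \emph{Well-posedness for the incompressible Hall-MHD system with initial magnetic field belonging to $H^{\frac32}(\R^3)$}, arXiv:2108.09599.

\bibitem{Zhu} H. Zhu, \emph{Low regularity norm inflation of axisymmetric Hall magnetohydrodynamics in Sobolev space}, arXiv:2608.06730.

\end{thebibliography}

\end{document}
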